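\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\err}{\mathrm{err}}

\title{\textbf{Complexity of Nondeterministic\\ Affine-Invariant Parameter Testing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

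\begin{abstract}
We remove nondeterminism from the testing of affine-invariant parameters of functions on $\F_p^n$, with explicit bounds for every prime $p$. If the certificate is verified on subspaces of fixed dimension, then polynomially many queries suffice without it. As a consequence we obtain an explicit bound in the theorem of Hatami and Lovett that testable affine-invariant properties are estimable. The proof assumes no inverse theorem for the Gowers norms.
\end{abstract}

\section{Introduction}

A nondeterministic tester samples its input together with a coloring supplied by a prover. For dense graphs the prover can always be dismissed, and Karpinski and Mark\'o \cite{KM} showed that this costs at most three exponentials. We take up the same question in the other principal dense model of property testing, where the inputs are functions on a finite vector space and the symmetries are affine maps. Here a certificate can carry algebraic structure of any degree, and the existing methods give no explicit bound.

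Throughout, $p$ is a fixed prime and $\F=\F_p$. A \emph{parameter} assigns a number in $[0,1]$ to every function $G\colon\F^n\to[k]$, for all $n$, and does not change when $G$ is composed with an affine bijection. For $q\le n$ the \emph{sample} $\G(q,G)$ is $G\circ A$, where $A\colon\F^q\to\F^n$ is a uniformly random injective affine map.

\begin{definition}
A parameter $f$ is testable if for each $\eps>0$ there is $q_0\ge1$ such that
\[
\PP\big(|f(G)-f(\G(q,G))|>\eps\big)<\eps
\]
for all $n\ge q\ge q_0$ and all $G$ on $\F^n$. The least such $q_0$ is the sample dimension $q_f(\eps)$.
\end{definition}

\begin{definition}
Fix $k\ge2$ and a surjection $\pi\colon[k]\to[k_0]$. A coloring of $G\colon\F^n\to[k_0]$ is a function $\GG\colon\F^n\to[k]$ with $\pi\circ\GG=G$. A parameter $f$ is nondeterministically testable, with witness $g$, if $g$ is testable and $f(G)$ is always the maximum of $g(\GG)$ over the colorings of $G$.
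\end{definition}

\subsection{Previous work}

Lov\'asz and Vesztergombi \cite{LV} introduced nondeterministic testing for graphs and proved by compactness that it is no stronger than ordinary testing. Gishboliner and Shapira \cite{GS} obtained a tower-type bound, which was then reduced as follows. We write $\exp^{(t)}$ for the $t$ times iterated exponential.

\begin{theorem}[\cite{KM}]
If a graph parameter has a $k$-colored witness with vertex sample complexity $q(\eps)$, then its own sample complexity is at most $\exp^{(3)}(c_k\,q(\eps/2)^2)$.
\end{theorem}

Hypergraphs are treated in \cite{KM2}. The best known instance of the problem is distance estimation, where the certificate is a nearby object having a given property. For graphs, Carenini and Seth \cite{CS} recently showed that estimation costs only polynomially more than testing. In the affine model the general result is qualitative.

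\begin{theorem}[Hatami and Lovett \cite{HL}]\label{thm:HL}
The distance from any testable affine-invariant property can be estimated with a number of queries that does not depend on $n$.
\end{theorem}

Its proof, like the related work in \cite{BFHHL,Y}, uses a strong regularity lemma for polynomial factors. That lemma rests on the inverse theorem for the Gowers norm $U^s$ \cite{BTZ,TZ}, where $s$ grows with the dimension of the test. Quantitative inverse theorems are available for $s\le p$ \cite{M1}, for $s\le4$ \cite{GP}, and for $s\le6$ when $p=2$ \cite{M2}. Over a fixed field they cover only boundedly many orders, and regularization adds losses of at least tower type. We know of no earlier explicit bound for Theorem~\ref{thm:HL}.

\subsection{Our contribution}

From now on $0<\eps\le1$, and the constants in $O(\cdot)$ depend only on $p$.

\begin{theorem}\label{thm:main}
Let $f$ be nondeterministically testable with a $k$-colored witness $g$. Then $f$ is testable, and
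\[
q_f(\eps)\le (k/\eps)^{\exp^{(2)}(O(q))},\qquad\text{where } q=q_g(\eps/5).
\]
That many nonadaptive queries also suffice to estimate $f(G)$ within $\eps$ with probability at least $1-\eps$.
\end{theorem}

We derive this from a statement about all certificates at once. The \emph{$q$-profile} $S_q(G)$ is the set of the laws of $\G(q,\GG)$, as $\GG$ runs over the colorings of $G$. Profiles are compared in the Hausdorff distance given by total variation.

\begin{theorem}\label{thm:profile}
For each $q\ge1$ there is $C\le\exp^{(2)}(O(q))$ such that the following holds for all $G\colon\F^n\to[k_0]$ with $n\ge q$.
\begin{enumerate}
\item[(i)] If $n\ge m\ge(k/\eps)^C$, then $S_q(\G(m,G))$ is within $\eps$ of $S_q(G)$ with probability at least $1-\eps$.
\item[(ii)] From $(k/\eps)^C$ nonadaptive queries one can compute a set that is within $\eps$ of $S_q(G)$ with probability at least $1-\eps$.
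\end{enumerate}
\end{theorem}

Thus every maximization problem whose constraints lie on affine subspaces of fixed dimension has polynomial query complexity. This is an affine counterpart of the sampling theorem for dense constraint satisfaction problems \cite{AVKK}. A polynomial dimension in (i) is necessary already for $q=2$ (Proposition~\ref{prop:lower}).

A \emph{$(q,\eps,\Delta)$-test} for a property $\mathcal Q$ looks only at $\G(q,\GG)$. For some $\alpha$, it accepts members of $\mathcal Q$ with probability at least $\alpha+\Delta$, and functions at normalized Hamming distance more than $\eps$ from $\mathcal Q$ with probability at most $\alpha$.

\begin{corollary}\label{cor:est}
If a property $\mathcal Q$ of $[k]$-valued functions has a $(q,\eps,\Delta)$-test, then the distance from $\{\pi\circ\GG:\GG\in\mathcal Q\}$ can be estimated within $2\eps$, with probability at least $2/3$, from $(k/(\eps\Delta))^{\exp^{(2)}(O(q))}$ nonadaptive queries.
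\end{corollary}

Every testable affine-invariant property has such tests with $\Delta=1/3$ (see \cite{HL}), so the case $\pi=\mathrm{id}$ makes Theorem~\ref{thm:HL} explicit. The bound is polynomial in $1/\eps$ whenever $q$ is fixed and $\Delta$ is polynomial in $\eps$. This covers the degree-structural properties of \cite{BFHHL}, such as being a sum of two products of cubics: the certificate lists the factors.

The main tool is a lifting theorem, Theorem~\ref{thm:lift}. Assign a bounded function to each $m$-dimensional subspace, with no consistency requirement. The theorem says that, on subspaces of dimension a small power of $m$, the assignment is a mixture of global functions up to an error of small Gowers norm. We prove this first for polynomials, by entropy, and then for phases whose higher derivatives are already global. A spectral argument reduces the general case to these.

Several ingredients have earlier sources. Conditioning until the entropy stabilizes is the device of \cite{RT}, and Lemma~\ref{lem:coset} is a total variation form of a result of Tao \cite{T}. The majority corrections follow \cite{BLR,AKKLR}. Cocycles and multilinear forms are integrated in the spirit of \cite{BTZ,TZ}. Szegedy \cite{Sz} obtained higher order characters as eigenvectors of kernels with structured diagonals; see also \cite{CGS}. Recovering a biased function from a few derivatives is an idea of Bogdanov and Viola \cite{BV}, and the iteration in Theorem~\ref{thm:lift} is the boosting argument of \cite{TTV}.

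\subsection{Outline of the paper}

Section~\ref{sec:lift} fixes notation and proves the lifting theorem. Section~\ref{sec:proof} deduces Theorems~\ref{thm:main} and~\ref{thm:profile}. Section~\ref{sec:est} contains the proof of Corollary~\ref{cor:est} and the lower bound.

\section{Uniformity norms and lifting lemmas}\label{sec:lift}

In a statement with a degree or order $d$, and in its proof, $x\lesssim y$ means $x\le\exp(O((d+1)^3))\,y$; likewise when the order is called $r$ or $s$. Random variables take finitely many values, $\HH$ is entropy, and $\|\mu-\nu\|$ is total variation distance. We regard $\F^a$ as the span of the first $a$ unit vectors of $\F^m$ and write $|_a$ for restriction to it. The linear part of an affine map $A$ is $\dot A$, and $V=\F^n$.

Put $T_hF(x)=F(x+h)$ and $D_h=T_h-1$. An \emph{$s$-cube} $c=(x;h_1,\dots,h_s)$ is identified with the affine map $y\mapsto x+\sum y_ih_i$. It is \emph{proper} if this map is injective. Its vertices are $c_\sigma$ for $\sigma\in\{0,1\}^s$, and $D^sF(c)=D_{h_1}\cdots D_{h_s}F(x)$.

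For $\F$-spaces $U,\Gamma$ let $\Poly_d(U,\Gamma)$ be the space of polynomial maps of degree at most $d$, written with exponents less than $p$. These are the maps with $D^{d+1}F=0$. A nonzero one is nonzero on at least a $2^{-d}$ fraction of $U$; we call this the \emph{distance bound}. Let $|F|_r$ be the normalized Hamming distance from $F$ to $\Poly_{r-1}$, where $\Poly_{-1}=\{0\}$.

\begin{lemma}\label{lem:test}
If $F\colon U\to\Gamma$ has $D^rF(c)\ne0$ for a $\kappa$ fraction of the $r$-cubes, then $|F|_r\le2^r(r+1)\kappa$.
\end{lemma}

\begin{proof}
We may assume $2^r(r+1)\kappa<1$. For $y\in U^r$ let $F^y(x)=F(x)-(-1)^rD^rF(x;y)$. For fixed $x$, resampling one $y_i$ changes this by $\pm D^rF$ at a uniformly random cube. So some value $F^*(x)$ is taken with probability at least $1-r\kappa$, and $F^*$ is within $(r+1)\kappa$ of $F$.

Given any cube $c$, take independent uniform cubes $c^1,\dots,c^r$ and use $y=(c^1_\sigma,\dots,c^r_\sigma)$ at the vertex $c_\sigma$. The alternating sum of the values $F^y(c_\sigma)$ is a signed sum of $D^rF$ over the uniformly distributed cubes $c+\sum\rho_ic^i$, $0\ne\rho\in\{0,1\}^r$. A union bound gives $D^rF^*(c)=0$.
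\end{proof}

A complex function is \emph{bounded} if its modulus is at most $1$. With $\mathcal C$ denoting conjugation, the Gowers norm is given by $\|F\|_{U^s}^{2^s}=\E_c\prod_\sigma\mathcal C^{|\sigma|}F(c_\sigma)$. The Gowers--Cauchy--Schwarz inequality states that $|\E_c\prod_\sigma F_\sigma(c_\sigma)|\le\prod_\sigma\|F_\sigma\|_{U^s}$. A \emph{dual function of order $s$} has the form
\[
\DD[F_\sigma](x)=\E_{h_1,\dots,h_s}\prod_{\sigma\ne0}F_\sigma(x+\sigma\cdot h)
\]
with bounded \emph{constituents} $F_\sigma$. Every such function satisfies $|\E F\DD|\le\|F\|_{U^s}$, and for bounded $F$ one of them satisfies $\E F\DD=\|F\|_{U^s}^{2^s}$. By telescoping,
\begin{equation}\label{eq:dual}
\|\DD[F_\sigma]-\DD[F'_\sigma]\|_1\le\sum_\sigma\|F_\sigma-F'_\sigma\|_{U^s}.
\end{equation}

\begin{lemma}\label{lem:samp}
Let $a\le n$, and let $A\colon\F^a\to\F^n$ be uniform among all affine maps or among the injective ones. For bounded functions on $\F^n$,
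\[
\E\|F\circ A\|_{U^s}^{2^s}\le\|F\|_{U^s}^{2^s}+O(p^{s-a}),\qquad
\E\big\|\DD[F_\sigma]\circ A-\DD[F_\sigma\circ A]\big\|_1=O(p^{s-a/2}).
\]
\end{lemma}

\begin{proof}
The images of $j+1$ independent uniform points are within $O(p^{j-a})$ of being independent and uniform. Use $j=s$ for the first claim. For the second, expand the squared $L^2$ norm and use $j=2s$.
\end{proof}

\begin{definition}
A family of dimension $m$ is a random pair $(A,\psi)$, where $A\colon\F^m\to V$ is a uniformly random affine map and $\psi$ is a tuple of functions on $\F^m$, called components. We require that $(A\circ\gamma,\psi\circ\gamma)$ has the same law for every affine bijection $\gamma$ of $\F^m$.

An $a$-refinement is a random variable $\omega$, coupled with $(A|_a,\psi|_a)$, such that this pair is a family conditionally on each value of $\omega$.
\end{definition}

In particular $\omega$ is independent of $A|_a$. An $a$-refinement is also an $a'$-refinement for $a'\le a$, and refinements can be iterated. Any pair with uniform $A$ becomes a family after composition with an independent uniform $\gamma$; we call this \emph{symmetrizing}. It allows us to adjoin arbitrarily chosen components without changing the law of the old ones. In a family all points play the same role, as do all proper cubes, and $|_a$ acts as restriction to a random subspace.

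\subsection*{Lifting polynomials}

\begin{lemma}\label{lem:coset}
Let $X,X'$ be random elements of $\Gamma$. Suppose that the joint law of any two of $X,X',X+X'$ is within $\kappa$ of the product of its marginals. Then the laws of $X$ and $X'$ are within $200\kappa$ of the uniform laws on two cosets of one subspace.
\end{lemma}

\begin{proof}
Assume $\kappa\le1/200$. Let $\mu,\mu',\mu''$ be the three laws, and write $\mu+z$ for a translate. The hypothesis gives
\[
\E_{y\sim\mu'}\|(\mu+y)-\mu''\|\le2\kappa,\qquad \E_{x\sim\mu}\|(\mu'+x)-\mu''\|\le2\kappa.
\]
So $\mu'$ is within $4\kappa$ of a translate of $\mu$. The function $N(z)=\|(\mu+z)-\mu\|$ is even and subadditive, and $\E_{y,y'\sim\mu'}N(y-y')\le4\kappa$. Hence $\E_{x\sim\mu}N(x-x_0)\le12\kappa$ for some $x_0$.

Let $H=\{z:N(z)\le1/2\}$. For $z\in H$, sum the inequality $N(z)\le N(x-x_0)+N(x+z-x_0)$ with the weights $\min(\mu(x),\mu(x+z))$, whose total is at least $1/2$. This gives $N(z)\le48\kappa$, so $H$ is closed under addition. Averaging $\mu$ over $H$ moves it by at most $48\kappa$, and $\mu(x_0+H)\ge1-24\kappa$.
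\end{proof}

\begin{theorem}\label{thm:poly}
There are increasing integers $E_d\le\exp(O(2^d))$ with the following property. Let $a\ge2$, $t\le a$ and $n\ge m\ge a^{E_d}$. Every family with a component $P\in\Poly_d(\F^m,\F^t)$ has an $a$-refinement $\tilde P\in\Poly_d(V,\F^t)$ such that
\[
\PP(P|_a\ne\tilde P\circ A|_a)\le1/a.
\]
\end{theorem}

\begin{proof}
It suffices to find a random $\tilde P$ such that, for an independent uniform affine $B\colon\F^a\to V$, the laws of $(B,\tilde P\circ B)$ and $(A|_a,P|_a)$ are within $1/a$. Indeed, we may then couple them optimally with $B=A|_a$ and symmetrize on $\F^a$. Increasing $a$ strengthens the conclusion. At the cost of a factor $O((d+1)^3)$ in $E_d$, we may therefore assume that $a$ exceeds $2d$ and all implicit constants, and aim for distance $\lesssim a^{-2}$.

Let $d=0$. The values of $A$ on an affine basis are independent. Split them into $\lfloor(m+1)/(a+1)\rfloor$ disjoint groups of size $a+1$. The mutual informations between $P$ and these groups all equal $I(P;A|_a)$, and their sum is at most $t\log p$. By Pinsker's inequality an independent copy of $P$ serves as $\tilde P$.

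Now let $d\ge1$, and put $\Gamma=\F^t$, $\kappa=a^{-d-2}$ and $b=a^{2d+5}$.

\medskip\emph{Step 1: choosing coordinates to condition on.}
For a $d$-set $S\subset[m]$ let $X_S$ be the coefficient of $\prod_{i\in S}x_i$ in $P$. For disjoint $W,I\subset[m]$ let $Z_{W,I}$ consist of the restriction of $A$ to $\F^{W\cup I}$ and the coefficients of those monomials whose support lies in $W\cup I$ and meets $W$. The entropy $\eta(w)=\HH(X_S\mid Z_{W,S})$ depends only on $w=|W|$. It is nonincreasing and at most $t\log p$. So some $w<2b^2$ has $\eta(w)-\eta(w+2b)\lesssim t/b\le\kappa^2$.

Let $W$ be the last $w$ coordinates, $j=a+d$, $S=[d]$ and $Z=Z_{W,[j]}$. Let $Z^+$ consist of $Z$ and all coefficients of $P|_j$ other than $X_S$. We claim that
\begin{equation}\label{eq:plateau}
\HH(X_S\mid Z_{W,S})-\HH(X_S\mid Z^+)\lesssim\kappa^2.
\end{equation}
Put $W'=W\cup([j]\setminus S)$, and let $L_S$ list the coefficients of the monomials supported on proper subsets of $S$. Then $(Z_{W',S},L_S)$ determines $Z^+$. Take a $b$-set $I$ disjoint from $W'$, and let $L$ list the coefficients of the monomials supported on fewer than $d$ elements of $I$. By the chain rule and symmetry,
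\[
\binom bd\eta(w+2b)\le\HH\big((X_{S'})_{S'\subset I}\mid Z_{W',I}\big)\le\HH(L)+\binom bd\HH(X_S\mid Z_{W',S},L_S).
\]
For the first inequality, note that $Z_{W'\cup(I\setminus S'),S'}$ determines $Z_{W',I}$ and every other $X_{S''}$ with $S''\subset I$. Since $\HH(L)\lesssim tb^{d-1}$, we obtain \eqref{eq:plateau}.

\medskip\emph{Step 2: the top derivative is almost uniform on a coset.}
Let $\xi=(\dot Ae_i)_{i\in W}$. Write
\[
P(x,z)=P(x,0)+\sum_{\alpha\ne0}Y_\alpha(x)z^\alpha\qquad(x\in\F^{m-w},\ z\in\F^W).
\]
The map $Y=(Y_\alpha)$ has degree at most $d-1$ and at most $t(w+1)^d\le a^{16d^2}$ coordinates. Given $\xi$, the restrictions of $A,P,Y$ to $\F^{m-w}$ form a family. We have $Z=(\xi,A|_j,Y|_j)$, so affine bijections of $\F^j$ preserve the information in $Z$.

For a proper $d$-cube $c$ in $\F^j$ put $X_c=D^dP(c)$ and $Z_c=(\xi,A\circ c,Y\circ c)$. This pair has the law of $(X_S,Z_{W,S})$. Let $\nu_c$ be the conditional law of $X_c$ given $Z_c$. Let $\Theta(Z_c)$ be a coset whose uniform law is closest to $\nu_c$, chosen by a fixed rule, and let $H_c$ be its underlying subspace. We claim that for all proper $c,c'$,
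\begin{equation}\label{eq:coset}
\E\|\nu_c-\mathrm{unif}(\Theta(Z_c))\|\lesssim\kappa,\qquad\PP(H_c\ne H_{c'})\lesssim\kappa.
\end{equation}

The value $X_c$ is multilinear in the directions of $c$ and does not depend on its base point. Suppose first that $c,c'$ share all directions but one, and that the resulting $d+1$ directions are independent. By \eqref{eq:plateau} and invariance, any two of $X_c,X_{c'},X_c+X_{c'}$ have mutual information $\lesssim\kappa^2$ given $Z$. Apply Pinsker's inequality and Lemma~\ref{lem:coset} for each value of $Z$. Again by \eqref{eq:plateau}, conditioning $X_c$ on $Z$ instead of $Z_c$ changes its law by $\lesssim\kappa$ on average. Uniform laws on distinct cosets are at distance at least $1/2$, so \eqref{eq:coset} follows for such $c,c'$. Since $j\ge3d$, any two proper cubes are joined by $2d$ steps of this kind.

\medskip\emph{Step 3: all coefficients are almost uniform along the subspace.}
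Let $H$ be $H_c$ for the cube $(0;e_1,\dots,e_d)$. By \eqref{eq:plateau} and \eqref{eq:coset}, adding $u\,x_1\cdots x_d$ to $P|_j$, with $u$ uniform in $H$, changes the law of $(Z,P|_j)$ by $\lesssim\kappa$. By invariance and the second part of \eqref{eq:coset}, the same holds for $u\,\ell_1\cdots\ell_d$ whenever the affine forms $\ell_i$ have independent linear parts.

Every monomial of degree at most $d$ on $\F^a$ is the restriction of such a product. To see this, write it with $d$ factors, each a variable or $1$, and add $x_{a+i}$ to the $i$th factor. Perform the operation once for each monomial. The errors add, so for $R$ uniform in $\Poly_d(\F^a,H)$,
\begin{equation}\label{eq:noise}
\big\|\mathrm{law}(A|_a,P|_a+R)-\mathrm{law}(A|_a,P|_a)\big\|\lesssim a^d\kappa=a^{-2}.
\end{equation}

\medskip\emph{Step 4: lifting the top derivative.}
Conditionally on $\xi$, apply the induction hypothesis to $Y$ with the parameter $a_1=a^{16d^2E_{d-1}}$. This gives an $a_1$-refinement $\omega=(\xi,\tilde Y)$. Except with probability $\kappa$, each $Z_c$ equals $(\xi,Ac,\tilde Y\circ Ac)$, a function of $\omega$ and the image cube $Ac$. Two cubes of $\F^j$ in general position have independent images given $\omega$. Therefore \eqref{eq:coset} yields a subspace $H_\omega$, depending only on $\omega$, with $\PP(H_c\ne H_\omega)\lesssim\kappa$.

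Fix $\omega$, and let $\bar P$ be $P|_{a_1}$ modulo $H_\omega$. By \eqref{eq:coset} there is a function $\theta\colon V^{d+1}\to\Gamma/H_\omega$ such that
\[
\kappa_\omega=\PP\big(D^d\bar P(c)\ne\theta(Ac)\mid\omega\big)\quad\text{satisfies}\quad\E\kappa_\omega\lesssim\kappa.
\]
We claim that some $Q\in\Poly_d(V,\Gamma/H_\omega)$ makes the degree of $\bar P-Q\circ A$ less than $d$, except with conditional probability $\lesssim\kappa_\omega$. We may assume that $\kappa_\omega$ is small.

A uniform $(d+1)$-cube in the space $V^{d+1}$ is the image under $A$ of a fixed one whose defining vectors in $\F^{a_1}$ are linearly independent. The vertices of the latter are proper $d$-cubes, and $D^d\bar P(c)$ has degree at most $d$ in $c$. By Lemma~\ref{lem:test} we may thus replace $\theta$ by a polynomial of degree at most $d$, keeping the error $\lesssim\kappa_\omega$. At most a $2^{-d-1}$ fraction of the cubes are improper. So the distance bound shows that $\theta(Ac)=D^d\bar P(c)$ for \emph{all} $c$, except with probability $\lesssim\kappa_\omega$.

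Now $D^d\bar P$ is independent of the base point, symmetric, additive in each direction, and zero when $p$ directions coincide. These identities hold for $\theta$ at most arguments, hence everywhere by the distance bound. Put
\[
Q(x)=\sum_{|\alpha|=d,\ \alpha_i<p}\theta(e^\alpha)\,x^\alpha/\alpha!,
\]
where the cube $e^\alpha$ has $\alpha_i$ directions equal to $e_i$. Then $D^dQ=\theta$, which proves the claim.

\medskip\emph{Step 5: lifting the remainder.}
Replace $\bar P-Q\circ A$ by zero when its degree is $d$. Apply the induction hypothesis to it, conditionally on $\omega$ and with the parameter $a^2$. We obtain $Q'$ such that $(\omega,Q')$ is independent of $A|_a$, and $\bar P|_a=(Q+Q')\circ A|_a$ except with probability $\lesssim a^{-2}$.

Let $\tilde P$ be uniform among the elements of $\Poly_d(V,\Gamma)$ that reduce to $Q+Q'$ modulo $H_\omega$. It is independent of $A|_a$. If the preceding equality holds, $H=H_\omega$ and $A|_a$ is injective, then $\tilde P\circ A|_a$ has the conditional law of $P|_a+R$. These conditions fail with probability $\lesssim a^{-2}$, and \eqref{eq:noise} completes the induction. We needed $E_d=O(d^5)E_{d-1}^2$, so $\log E_d=O(2^d)$.
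\end{proof}

\subsection*{Lifting phases}

For functions $F_h\colon V\to\F$, $h\in V$, write $\partial F(h,h')=F_{h+h'}-F_h-T_hF_{h'}$.

\begin{lemma}\label{lem:cocycle}
If $\E_{h,h'}|\partial F(h,h')|_r\le\kappa$, then some $\Phi\colon V\to\F$ satisfies $\E_h|F_h-D_h\Phi|_{r+p-1}\le24\cdot2^r\kappa$.
\end{lemma}

\begin{proof}
Assume $24\kappa<2^{-r}$. The functions $F_h^y=F_{h+y}-T_hF_y$ satisfy $F_h^y-F_h=\partial F(h,y)$ and
\[
F_h^{y'}-F_h^y=\partial F(h+y,y'-y)-T_h\partial F(y,y'-y),\qquad F_{h+h'}^y=F_h^{h'+y}+T_hF_{h'}^y.
\]
So for every $h$ there is $F_h^*$ with $\E_y|F_h^*-F_h^y|_r\le2\kappa$. It follows that $\E_h|F_h^*-F_h|_r\le3\kappa$, and that for \emph{all} $h,h'$ the function $\partial F^*(h,h')$ is within $6\kappa$ of some $P(h,h')\in\Poly_{r-1}$. The identity
\[
P(x,h)+P(x+h,h')=P(x,h+h')+T_xP(h,h')
\]
holds with $\partial F^*$ in place of $P$, and therefore holds for $P$ by the distance bound. Evaluating it at $0$ shows that $\partial R=P$ for $R_h(x)=-P(x,h)(0)$.

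Put $F'=F^*-R$. For some $x_0$ we have $\partial F'(h,h')(x_0)=0$ for all but a $6\kappa$ fraction of the pairs. Define $\Phi_0(x_0+h)=F'_h(x_0)$. Then $\E_h|F'_h-D_h\Phi_0|_0\le6\kappa$.

It remains to integrate $R$. Write $R_i,D_i$ for $R_{e_i},D_{e_i}$. Since $\partial R\in\Poly_{r-1}$, the functions
\[
D_jR_i-D_iR_j\qquad\text{and}\qquad D_i^{p-1}R_i=\sum_{l<p}T_{le_i}R_i
\]
lie in $\Poly_{r-1}$. Let $\beta$ be a multi-index with $|\beta|\ge r+p$. By the first relation, $a_\beta=D^{\beta-e_i}R_i(0)$ is the same for all $i$ with $\beta_i\ge1$. By the second, $a_\beta=0$ if some $\beta_i\ge p$. Put $\Phi_1(x)=\sum a_\beta\prod_i\binom{x_i}{\beta_i}$, summed over these $\beta$ with all $\beta_i<p$. Then $D^\beta\Phi_1(0)=a_\beta$ whenever $|\beta|\ge r+p$. Newton's formula gives $R_h-D_h\Phi_1\in\Poly_{r+p-2}$ for $h=e_i$. The set of such $h$ is closed under addition, so it is $V$. Take $\Phi=\Phi_0+\Phi_1$.
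\end{proof}

\begin{lemma}\label{lem:int}
Let $\phi$ be an $\F$-valued component of a family of dimension $m\ge ps$. Suppose that some function $\theta$ satisfies $\PP(D^s\phi(c)\ne\theta(Ac))\le\kappa$ for proper $s$-cubes $c$. Then some $\Phi\colon V\to\F$ satisfies $\PP(D^{ps}(\phi-\Phi\circ A)(c)\ne0)\le2^{O(s^2)}\kappa$ for proper $ps$-cubes $c$.
\end{lemma}

\begin{proof}
For $s=0$ take $\Phi=\theta$. For $s\ge1$ let $r=p(s-1)$. Given $\dot Ae_m=h$, the restrictions of $A$ and $D_{e_m}\phi$ to $\F^{m-1}$ form a family. The induction hypothesis supplies a function $F_h$ for it. Let $K$ be the constant for $s-1$. Averaging over $h$ and using invariance, we get
\begin{equation}\label{eq:int}
\PP\big(D^r(D_e\phi-F_{\dot Ae}\circ A)(c)\ne0\big)\le K\kappa
\end{equation}
whenever $e$ and the directions of $c$ are linearly independent.

Apply this to the three terms of $D_{e+e'}\phi=D_e\phi+T_eD_{e'}\phi$. It shows that $D^r\partial F(h,h')$ vanishes at a random cube, for random $h,h'$, except with probability $3K\kappa$. Lemmas~\ref{lem:test} and~\ref{lem:cocycle} give $\Phi$ such that $D^{r+p-1}(F_h-D_h\Phi)$ vanishes except with probability $2^{O(s)}K\kappa$. Add this to \eqref{eq:int}, differentiated in $p-1$ further directions.
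\end{proof}

Let $\T=\mathbb R/\mathbb Z$, with distance $\|\cdot\|$ to zero and standard character $\mathrm e(\cdot)$. We identify $\F$ with $\frac1p\mathbb Z/\mathbb Z$. For a $\T$-valued component $u$ and a proper $s$-cube $c$, define
\[
\err_s(u)=\min_\theta\E\|D^su(c)-\theta(Ac)\|.
\]
Thus $\err_0(u)$ is the distance from $u$ to a pullback of a global function. In $\err_s(u\mid\omega)$ we allow $\theta$ to depend on a refinement $\omega$.

\begin{lemma}\label{lem:phase}
Let $s\ge1$, $a\ge2$, $E=E_{ps}$ and $n\ge m\ge a^{2E^s}$. Let $u_1,\dots,u_t$, $t\le a$, be $\T$-valued components of a family of dimension $m$. There is an $a$-refinement $\omega$ with
\[
\err_0(u_i\mid\omega)\lesssim\err_s(u_i)+1/a\qquad(i\le t).
\]
It consists of $s$ polynomial maps on $V$, each with degree at most $ps$ and at most $m$ coordinates.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{thm:poly} with the successive parameters $a^{2E^{s-1}},\dots,a^{2E},a^2$, each time to all $i$ together. We describe what happens to one $u=u_i$, and put $\kappa=\err_s(u)+1/a$.

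First consider $u'=p^{s-1}u$. In $\mathbb Z[T]/(T^p-1)$ the element $p(T-1)$ is a multiple of $(T-1)^2$, so $p^{s-1}(T-1)$ is a multiple of $(T-1)^s$. Also $D_e=D_y-T_eD_{y-e}$. For linearly independent $e,y_1,\dots,y_s$, it follows that $D_eu'(0)$ is a signed sum of $2^{O(s)}$ values of $D^su$ at proper cubes in their span. So it is approximated, with mean error $\lesssim\kappa$, by a function $\theta'(A0,Ae,\dot Ay)$. The same holds for a further independent tuple $y'$, and hence the two approximations are close to each other. As $\dot Ay'$ is independent of $(A0,Ae,\dot Ay)$, we may fix its value in this comparison. This gives $\theta$ with
\[
\E\|u'(x')-u'(x)-\theta(Ax,Ax')\|\lesssim\kappa\qquad(x\ne x').
\]

Using three affinely independent points, we find $z_0\in V$ such that $\Psi=\theta(z_0,\cdot)$ satisfies $\E_{z,z'}\|\Psi(z')-\Psi(z)-\theta(z,z')\|\lesssim\kappa$. Hence $u'-\Psi\circ A$ is at mean distance $\lesssim\kappa$ from a random constant, namely its value at an independent uniform point. Round this constant to a multiple of $1/a$, encode it by $a$ field elements, and apply Theorem~\ref{thm:poly} in degree $0$. We obtain $\err_0(p^{s-1}u\mid\omega)\lesssim\kappa$.

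Suppose now that $\err_0(p^{j+1}u\mid\omega)\le\kappa'$, where $\kappa'\ge\kappa$. By taking $p$th roots of the approximating function, we find $\Psi_\omega\colon V\to\T$ such that $p^ju-\Psi_\omega\circ A$ is at mean distance at most $\kappa'$ from an $\F$-valued component $\phi$. Then $\err_s(\phi\mid\omega)\le2^{O(s)}\kappa'$. Round the corresponding $\theta$ to $\F$, and apply Lemmas~\ref{lem:int} and~\ref{lem:test} conditionally on $\omega$. They give $\Phi_\omega$ such that $\phi-\Phi_\omega\circ A$ is at mean distance $2^{O(s^2)}\kappa'$ from a random polynomial of degree less than $ps$. Adjoin this polynomial and lift it by Theorem~\ref{thm:poly}. For the enlarged refinement we have $\err_0(p^ju\mid\omega)\le2^{O(s^2)}\kappa'$. After $s-1$ such steps we reach $j=0$.
\end{proof}

\subsection*{Lifting bounded functions}

The next lemma takes the place of an inverse theorem. It produces a vector-valued function that dual functions of lower order determine up to a phase at each point. For an integer $N$ let $\mathcal I=[N]\times\{0,1\}^s$. Inner products, matrix products and the Hilbert--Schmidt norm $\|\cdot\|_2$ are defined with averages over the indices. For $\vv\colon U\to\mathbb C^{\mathcal I}$ and an $s$-cube $c$ put
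\[
\Sigma(\vv,c)=\E_{j\in[N]}\prod_\sigma\mathcal C^{|\sigma|}\vv_{(j,\sigma)}(c_\sigma).
\]

\begin{lemma}\label{lem:spec}
Let $s\ge2$, $0<\lambda\le1$, $\zeta=\lambda^{2^{s+1}}/2$ and $N\ge16\zeta^{-2}$. Let $F$ be a bounded function on $U$ with $\|F\|_{U^s}^{2^s}\ge\lambda$. Then there are $\vv\colon U\to\mathbb C^{\mathcal I}$ with all $|\vv_\iota|\le1/\lambda$, and dual functions $\DD_\iota$ and $R_{\iota l}$ of order $s-1$, where $\iota\in\mathcal I$ and $l\in[2N]$, with the following properties.
\begin{enumerate}
\item[(a)] The bounded function $\tau=\lambda\E_\iota\vv_\iota\DD_\iota$ satisfies $\E F\tau\ge\zeta$.
\item[(b)] For some real $\beta\ge\lambda^{3\cdot2^s}$ we have $\E_c|\Sigma(\vv,c)-\beta|=O(\lambda^{-2^s}N^{-1/2})$.
\item[(c)] There is a function $\epsilon\ge0$ of mean $O(\lambda^{-2}N^{-1/2})$ such that the following holds at every $x$. If $\tilde R$ is an $\mathcal I\times[2N]$ matrix with bounded entries and $\ww$ is a top unit eigenvector of $\tilde R\tilde R^*$, then
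\[
\min_{u\in\T}\|\vv(x)-\mathrm e(u)\ww\|^2\le\epsilon(x)+O(\lambda^{-4})\|\tilde R-R(x)\|_2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the average over $s$-cubes of the product with $\overline{f_0},f_1,f_2$ at the vertices $0,e_1,e_2$, and with $\mathcal C^{|\sigma|}F$ at each other vertex $\sigma$. These three vertices are independent, so the average has the form
\[
B(f_0,f_1,f_2)=\E_{x,y,z}\,b(x,y,z)\overline{f_0(x)}f_1(y)f_2(z),\qquad|b|\le1.
\]
Let $\Lambda=B(v,v_1,v_2)$ be the maximum of $|B|$ over unit vectors of $L^2(U)$. Then $\lambda\le\Lambda\le1$. Define the bounded kernels
\[
L_1(x,y)=\E_zb(x,y,z)v_2(z),\qquad L_2(x,z)=\E_yb(x,y,z)v_1(y).
\]
Maximality gives $L_iv_i=\Lambda v$ and $L_i^*v=\Lambda v_i$. In particular $|v|,|v_1|,|v_2|\le1/\lambda$. For fixed $h$, pairing the vertices along direction $i$ shows that $x\mapsto\lambda L_i(x,x+h)$ is a dual function of order $s-1$.

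\emph{A spectral gap.} The positive semidefinite operator $K=L_1L_1^*+L_2L_2^*$ has $Kv=2\Lambda^2v$. We claim that its other eigenvalues are at most $\Lambda^2$. Let $w\perp v$ be a unit vector. Put $w_i=L_i^*w$, so that $w_i\perp v_i$, and $S=\|w_1\|^2+\|w_2\|^2=\langle Kw,w\rangle$. For real $\alpha$, average
\[
B\big(v+\alpha zw,\ v_1+\alpha zw_1/\Lambda,\ v_2+\alpha zw_2/\Lambda\big)
\]
over $|z|=1$. The result is $\Lambda+\alpha^2S/\Lambda$. By maximality it is at most $\Lambda+\alpha^2\Lambda/2+\alpha^2S/(2\Lambda)+o(\alpha^2)$. Letting $\alpha\to0$ gives $S\le\Lambda^2$.

\emph{Correlation.} We have
\begin{equation}\label{eq:corr}
\|v\|_{U^s}\ge\lambda^3,\qquad\E_h\|F\,T_hv\|_{U^{s-1}}\ge\lambda^3.
\end{equation}
The first bound follows from the Gowers--Cauchy--Schwarz inequality. For $s\ge3$ so does the second, after pairing the vertices along direction $3$. For $s=2$, Fourier expansion of $B$ gives a character $\chi$ with $|\hat v(\chi)\hat F(\bar\chi)|\ge\Lambda$, and this product is a Fourier coefficient of $h\mapsto\E F\,T_hv$.

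\emph{Sampling.} Choose cubes $c^1,\dots,c^N$ and points $y_1,\dots,y_N$ independently and uniformly. The points $t_{(j,\sigma)}=c^j_\sigma$ are uniform and pairwise independent. Identify $[2N]$ with $[2]\times[N]$ and put
\[
\vv_\iota(x)=v(x+t_\iota),\qquad R_{\iota,(i,l)}(x)=\lambda L_i(x+t_\iota,x+y_l).
\]
Choose $\DD_\iota$ with $\E\lambda F\vv_\iota\DD_\iota=\|\lambda F\vv_\iota\|_{U^{s-1}}^{2^{s-1}}$. By \eqref{eq:corr}, the quantity in (a) has expectation at least $2\zeta$, and its variance is at most $1/N$. With $\beta=\|v\|_{U^s}^{2^s}$, (b) holds in expectation, since the cubes $c+c^j$ are independent and uniform.

For (c), fix $x$ and let $M=(K(x+t_\iota,x+t_{\iota'}))_{\iota,\iota'}$. Second moments give
\[
\E\big|\|\vv(x)\|^2-1\big|\le\lambda^{-1}N^{-1/2},\qquad\E\|M-2\lambda^{-2}R(x)R(x)^*\|_2\le2N^{-1/2}.
\]
The kernel $K-\Lambda^2v\otimes\bar v$ is positive semidefinite with operator norm at most $\Lambda^2$. Write it as the Gram kernel of vectors $a_y$ with $\|a_y\|^2\le2$. Its norm is that of $\E_ya_ya_y^*$. The empirical average of $a_ya_y^*$ over the points $x+t_\iota$ differs from this operator by at most $2N^{-1/2}$ in expected Hilbert--Schmidt norm. So $M-\Lambda^2\vv(x)\vv(x)^*$ has norm at most $\Lambda^2+\epsilon'$, where $\epsilon'\ge0$ and $\E\epsilon'\le2N^{-1/2}$.

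On the other hand $M\succeq2\Lambda^2\vv(x)\vv(x)^*$. For $\tilde R,\ww$ as in (c) and $z=|\langle\vv(x),\ww\rangle|$ we obtain
\[
2\Lambda^2\|\vv(x)\|^2-2\|M-2\lambda^{-2}\tilde R\tilde R^*\|_2\le\langle M\ww,\ww\rangle\le\Lambda^2z^2+\Lambda^2+\epsilon'.
\]
This bounds $1-z^2$. The minimum in (c) equals $(\|\vv(x)\|^2-1)+2(1-z)$, and $1-z\le\max(0,1-z^2)$. Since $\|\tilde R\tilde R^*-RR^*\|_2\le2\|\tilde R-R\|_2$, (c) follows, with the bound on the mean of $\epsilon$ holding in expectation. By Markov's inequality, some outcome makes each of the three errors at most four times its expectation.
\end{proof}

\begin{theorem}[Lifting theorem]\label{thm:lift}
For each $s\ge1$ there is an integer $C_s\le\exp^{(2)}(O(s))$ with the following property. Let $a\ge(2/\eps)^{C_s}$ and $n\ge m\ge a^{C_s}$. Let $F_1,\dots,F_t$, $t\le a$, be bounded components of a family of dimension $m$. Then there are an $a$-refinement $\omega$ and bounded functions $\tilde F_i$ on $V$, determined by $\omega$, with
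\[
\E\big\|(F_i-\tilde F_i\circ A)|_a\big\|_{U^s}\le\eps\qquad(i\le t).
\]
Moreover, $\omega$ takes at most $p^{s^2m(n+1)^{ps}}$ values.
\end{theorem}

\begin{proof}
For $s=1$, round the mean of each $F_i$ to within $1/a$ in the unit disc, and encode it by $a$ field elements. Apply Theorem~\ref{thm:poly} in degree $0$ with the parameter $a^2$, and then Lemma~\ref{lem:samp}.

Let $s\ge2$. Put $\lambda=(\eps/8)^{2^s}$, $\eta=\lambda^{c_02^s}$ and $N=\lceil1/\eta\rceil$, where $c_0$ is a large constant, and take $\zeta$ from Lemma~\ref{lem:spec}. Let $C_s=c_14^sE_{ps}^sC_{s-1}$, where the constant $c_1$ is large in terms of $c_0$. This recursion gives the stated bound on $C_s$.

\emph{Decomposition.} For every outcome and every $F=F_i$, start with $F'=0$. While $\|F-F'\|_{U^s}>\eps/4$, apply Lemma~\ref{lem:spec} to $(F-F')/2$ and replace $F'$ by $\Pi(F'+\zeta\bar\tau)$, where $\Pi$ is the projection onto the unit disc. By (a), each step lowers $\|F-F'\|_2^2$ by at least $3\zeta^2$. We pad the process to exactly $\lceil\zeta^{-2}\rceil$ steps, using the data of the lemma for the constant function $1$ with all $\DD_\iota$ replaced by zero. Adjoin all functions that have occurred, including the constituents of the dual functions, and symmetrize. There are at most $a^2$ of them.

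\emph{The dual functions.} Apply the induction hypothesis to the constituents, with accuracy $\eta$ and the parameter $a_1=a^{4E_{ps}^s}$. Let $\omega$ be the resulting refinement. For each of our dual functions $\DD$, let $\tilde\DD$ be the dual function on $V$ formed from the lifted constituents. Use Lemma~\ref{lem:samp} for $\F^{a_1}\subset\F^m$, then \eqref{eq:dual}, and then Lemma~\ref{lem:samp} for $A|_{a_1}$ given $\omega$. This shows that
\[
\E|\DD(0)-\tilde\DD(A0)|\lesssim\eta.
\]

\emph{The phases.} Consider one step of one decomposition. For $z\in V$ let $\ww(z)$ be a top unit eigenvector of $\tilde R(z)\tilde R(z)^*$. For $x\in\F^{a_1}$ let $u(x)$ minimize $\|\vv(x)-\mathrm e(u)\ww(Ax)\|$. By (c),
\begin{equation}\label{eq:vw}
\E\|\vv(0)-\mathrm e(u(0))\ww(A0)\|\lesssim\lambda^{-2}\eta^{1/4}.
\end{equation}
Project the coordinates of $\ww$ onto the disc of radius $1/\lambda$; this preserves \eqref{eq:vw}. For a proper cube $c$, (b) and \eqref{eq:vw} now give
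\[
\E\big|\mathrm e((-1)^sD^su(c))\,\Sigma(\ww,Ac)-\beta\big|\lesssim\lambda^{-2^s-2}\eta^{1/4}.
\]
The argument of any complex number $z$ is $O(|z-\beta|/\beta)$. So the argument of $\Sigma(\ww,Ac)$ predicts $D^su(c)$, and $\err_s(u\mid\omega)\lesssim\lambda^{-2^{s+3}}\eta^{1/4}$.

Apply Lemma~\ref{lem:phase} to all these phases, conditionally on $\omega$ and with the parameter $a^2$. It enlarges $\omega$ and provides global phases $\tilde u$. The functions $\tilde\tau=\lambda\,\mathrm e(\tilde u)\E_\iota\ww_\iota\tilde\DD_\iota$ then satisfy
\[
\E|\tau(0)-\tilde\tau(A0)|\lesssim\lambda^{-2^{s+3}}\eta^{1/4}+a^{-2}.
\]

Define $\tilde F$ by the iteration that produced $F'$, with $\tilde\tau$ in place of $\tau$. As $\Pi$ is $1$-Lipschitz, our choice of constants gives $\E|F'(0)-\tilde F(A0)|\le\lambda$. For a bounded function, the $2^s$th power of the $U^s$ norm is at most the $L^1$ norm. Hence $\E\|(F'-\tilde F\circ A)|_a\|_{U^s}\le\eps/4$. By Lemma~\ref{lem:samp}, $\E\|(F-F')|_a\|_{U^s}\le\eps/2$. Finally, $\omega$ consists of at most $1+\dots+s$ polynomial maps of the kind described in Lemma~\ref{lem:phase}, which bounds the number of its values.
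\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:profile}}\label{sec:proof}

Fix $q$ and let $s=q(p-1)$. A \emph{fractional coloring} $\WW=(W_\alpha)_{\alpha\in[k]}$ of $G$ assigns to each $x$ a probability distribution on $\pi^{-1}(G(x))$. Let $\mu(\WW)$ be the law obtained by choosing a random affine embedding of $\F^q$ and then coloring its points independently according to $\WW$. We need three standard facts.

\emph{Counting.} For functions $F_y\colon\F^n\to[-1,1]$, $y\in\F^q$, and a uniform affine map $B$,
\[
\Big|\E\prod_yF_y(By)\Big|\le\min_y\|F_y\|_{U^s}.
\]
This is the generalized von Neumann inequality \cite{GT}, in the form stated in \cite{HL}. It applies because the complement of a point of $\F^q$ is a union of $s$ affine hyperplanes, so that the system has Cauchy--Schwarz complexity at most $s-1$. By telescoping,
\begin{equation}\label{eq:count}
\|\mu(\WW)-\mu(\WW')\|\le p^qk^{p^q}\max_\alpha\|W_\alpha-W'_\alpha\|_{U^s}+2p^{q-n}.
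\end{equation}

\emph{Rounding.} Color the points independently according to $\WW$. Proper cubes contribute nothing to the expectation of $\|1_{\GG=\alpha}-W_\alpha\|_{U^s}^{2^s}$. Hence some coloring $\GG$ satisfies
\begin{equation}\label{eq:round}
\max_\alpha\|1_{\GG=\alpha}-W_\alpha\|_{U^s}^{2^s}\le kp^{s-n}.
\end{equation}

\emph{Sampling.} For $A$ as in Lemma~\ref{lem:samp}, the second moment argument of that lemma gives
\begin{equation}\label{eq:stat}
\E\|\mu(\WW\circ A)-\mu(\WW)\|=O(k^{p^q}p^{q-a/2}).
\end{equation}

In this section $\delta=(\eps/k)^{c_2p^q2^s}$, with a large constant $c_2$.

\begin{proof}[Proof of Theorem~\ref{thm:profile}(i)]
Let $a=\lceil(2/\delta)^{C_s}\rceil$ and $n\ge m\ge a^{C_s}$. The sampling errors below are exponentially small in $a$, and in particular less than $\delta$.

The set $S_q(G)$ has an $\eps/2$-net of size $O(k^{p^q}/\eps)^{k^{p^q}}$. Choose a coloring for each point of the net. By \eqref{eq:stat} and a union bound, with probability at least $1-\eps/2$ each point of $S_q(G)$ is within $\eps$ of $S_q(\G(m,G))$.

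For the converse, consider any affine map $A\colon\F^m\to V$. Choose a coloring $\GG$ of $G\circ A$ that maximizes the distance from $\mu(\GG)$ to $S_q(G)$, and call this distance $\rho(A)$. Take $A$ uniform and symmetrize. Apply Theorem~\ref{thm:lift} with accuracy $\delta$ to the functions $F_\alpha=1_{\GG=\alpha}$. For each $\omega$, the formula
\[
W_\alpha(z)=\PP(\GG(0)=\alpha\mid\omega,\ A0=z)
\]
defines a fractional coloring $\WW$ of $G$.

Put $F=(W_\alpha-\tilde F_\alpha)/2$, and let $\DD$ be a dual function on $V$ with $\E F\DD=\|F\|_{U^s}^{2^s}$. By invariance,
\[
2\|F\|_{U^s}^{2^s}=\E\Big[\E_{x\in\F^a}(F_\alpha-\tilde F_\alpha\circ A)(x)\,\DD(Ax)\ \Big|\ \omega\Big].
\]
By Lemma~\ref{lem:samp}, $\DD\circ A|_a$ is close to a dual function on $\F^a$. Averaging over $\omega$ therefore gives $\E\|F\|_{U^s}^{2^s}=O(\delta)$. Another use of Lemma~\ref{lem:samp} and the triangle inequality yield
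\[
\E\big\|(F_\alpha-W_\alpha\circ A)|_a\big\|_{U^s}=O(\delta^{1/2^s}).
\]

Now pass from $\mu(\GG)$ successively to $\mu(\GG|_a)$, to $\mu(\WW\circ A|_a)$, to $\mu(\WW)$, and to the law of a rounding of $\WW$. The last of these lies in $S_q(G)$. By \eqref{eq:count}--\eqref{eq:stat},
\[
\E\rho(A)\le k^{O(p^q)}\delta^{1/2^s}\le\eps^2/8.
\]
The map $A$ is injective with probability at least $1/4$. Conditionally on this event, $\rho(A)>\eps$ has probability at most $\eps/2$.
\end{proof}

Reading the whole sample would take exponentially many queries. To avoid this we use the bound on the number of values of $\omega$.

\begin{lemma}\label{lem:net}
Let $\mathcal K$ be the convex hull of the real parts of the dual functions of order $s$ on $\F^n$. For $0<\eta\le1$, it has an $\eta$-net $\mathcal N\subset\mathcal K$ in $L^1$ with $\log|\mathcal N|\le(2n/\eta)^{\exp^{(2)}(O(s))}$.
\end{lemma}

\begin{proof}
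Let $\eta'=2^{-s-1}\eta$, and let $\mathcal F$ be a maximal set of bounded functions on $\F^n$ whose pairwise $U^s$ distances are at least $\eta'$. Put $a=\lceil(16/\eta')^{C_s}\rceil+n+2$ and $m=a^{C_s}$. Choose $F\in\mathcal F$ and affine maps $B\colon\F^m\to\F^n$ and $A\colon\F^m\to\F^m$, all independently and uniformly. Then $A$ with the components $F\circ B$ and $B$ is a family over the space $\F^m$. Lift $F\circ B$ by Theorem~\ref{thm:lift} with accuracy $\eta'/8$.

With probability at least $1/2$, the map $B|_a$ is onto and $\|(F\circ B-\tilde F\circ A)|_a\|_{U^s}<\eta'/2$. Composition with a surjective affine map preserves Gowers norms. So on this event $(\omega,A|_a,B|_a)$ determines $F$, and therefore $\log|\mathcal F|\le m^{O(s)}$.

By \eqref{eq:dual}, the dual functions with constituents in $\mathcal F$ form an $\eta/2$-net of all dual functions. By sampling, every convex combination of their real parts is within $\eta/2$ of an average of $\lceil4/\eta^2\rceil$ of them. These averages form $\mathcal N$.
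\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}(ii)]
If $p^{s-n}>\delta$, read all of $G$. Otherwise apply (i) with $\eps/2$, if necessary, to reduce to $n\le(k/\eps)^{\exp^{(2)}(O(q))}$. For $J\in\mathcal K^k$ put
\[
h_G(J)=\E_x\max_{\pi(\alpha)=G(x)}J_\alpha(x)=\max_{\WW}\sum_\alpha\E W_\alpha J_\alpha,
\]
where $\WW$ runs over the fractional colorings of $G$. Let $\mathcal N$ be the $\delta$-net of Lemma~\ref{lem:net}. Query $G$ at $O(\delta^{-2}k\log(4|\mathcal N|/\eps))$ random points. By Hoeffding's inequality, with probability at least $1-\eps/2$ this estimates $h_G$ within $\delta$ on all of $\mathcal N^k$. Choose any $G'$ for which $h_{G'}$ is within $\delta$ of these estimates, and output $S_q(G')$.

If the estimates are accurate, then $|h_G-h_{G'}|\le4k\delta$ on $\mathcal K^k$. Let $\WW$ be a coloring of $G$, and let $\WW'$ run over the fractional colorings of $G'$. By the minimax theorem,
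\[
\min_{\WW'}\sum_\alpha\|W_\alpha-W'_\alpha\|_{U^s}^{2^s}\le\min_{\WW'}\max_J\sum_\alpha\E(W_\alpha-W'_\alpha)J_\alpha\le\max_J\big(h_G(J)-h_{G'}(J)\big)\le4k\delta.
\]
By \eqref{eq:count} and \eqref{eq:round}, $\mu(\WW)$ is within $\eps/2$ of $S_q(G')$. The same argument applies with $G$ and $G'$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=q_g(\eps/5)$. In every dimension $n\ge q$ we have $|g(\GG)-\E g(\G(q,\GG))|\le2\eps/5$, and hence
\[
\Big|f(G)-\max_{\mu\in S_q(G)}\E_\mu g\Big|\le2\eps/5.
\]
This applies both to the input and to its sample. The maximum is $1$-Lipschitz in the Hausdorff distance, so both assertions follow from Theorem~\ref{thm:profile} with accuracy $\eps/5$. An input with $n<q$ can be read completely.
\end{proof}

\section{Distance estimation and a lower bound}\label{sec:est}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
Use the colors $[k_0]\times[k]$, so that a coloring of $G$ is a pair $(G,\GG)$ with $\GG$ arbitrary. The law of its sample determines two quantities, each $1$-Lipschitz in total variation. They are the acceptance probability of $\GG$ and the disagreement between $G$ and $\pi\circ\GG$.

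Approximate the profile within $\zeta=\min(\eps,\Delta)/3$ by Theorem~\ref{thm:profile}(ii). Output the least disagreement among the computed laws whose acceptance probability is at least $\alpha+\Delta/2$. An optimal member of $\mathcal Q$ shows that the output exceeds the true distance by at most $\zeta$. Conversely, each admitted law is within $\zeta$ of the law of a pair $(G,\GG)$ in which $\GG$ is accepted with probability greater than $\alpha$. Such a $\GG$ is within $\eps$ of $\mathcal Q$. So the true distance exceeds the output by at most $\zeta+\eps$.
\end{proof}

The next example shows that Theorem~\ref{thm:profile}(i) can require dimension $\Omega((k/\eps)^{1/4})$ when $q=2$.

\begin{proposition}\label{prop:lower}
Let $t=p^r\ge5$ and $n\ge r+t$. There are a map $\pi$ with $k\le p^3t$ and a function $G$ on $\F^n$ such that, for $2\le m\le t-3$, the distance between $S_2(G)$ and $S_2(\G(m,G))$ is at least $t^{-3}/2$ with probability at least $3/4$.
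\end{proposition}

\begin{proof}
Let the first $r$ coordinates of $x$ encode an address $i(x)\in\{0,\dots,t-1\}$. Let $\ell_0,\dots,\ell_{t-1}$ be $t$ further coordinates. Put $G=(i,b)$, where $b(x)=\ell_{i(x)}(x)$. A coloring adds two field elements $\alpha(x),\phi(x)$, with $\alpha(x)=1$ at address $0$. Call a triple $(x,y,h)$ \emph{violated} if
\[
i(x+h)=i(x),\qquad i(y)\equiv i(x)+1\pmod t,\qquad D_h\phi(y)\ne D_h\phi(x)+\alpha(x)D_hb(x).
\]
This can be read from the colors on the plane through $x,y,x+h$, and these three points are then affinely independent.

Fix a coloring of $G$. Choose independently a uniform point $x_j$ at each address $j$, and a uniform $h$ whose first $r$ coordinates vanish. If none of the $t$ cyclic triples $(x_j,x_{j+1},h)$ is violated, then $\sum_j\alpha(x_j)\ell_j(h)=0$. This equation has probability $1/p$. Hence a random plane is violated with probability at least $t^{-3}/2$.

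For a sample $G\circ A$ of dimension $m\le t-3$, the forms $\ell_j\circ\dot A$, $j\ge1$, span the dual of $\F^m$ with probability at least $3/4$. In that case $\sum_j\alpha_j\,\ell_j\circ\dot A=0$ for some coefficients with $\alpha_0=1$. The coloring $\alpha(x)=\alpha_{i(x)}$, $\phi(x)=\sum_{j<i(x)}\alpha_j\ell_j(x)$ then has no violated triple inside the sample.
\end{proof}

\section{Further research}

We do not know the true growth of the exponent in Theorem~\ref{thm:profile} as a function of $q$. The double exponential comes from the two uses of the induction hypothesis in Theorem~\ref{thm:poly}. Our estimator uses exhaustive search, and it would be interesting to have a running time that is singly exponential in its number of queries. A similar theorem for patterns in cyclic groups would need a further idea, since bounded torsion is essential in Lemma~\ref{lem:phase}.

\end{document}
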